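\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ccinf}{C_c^\infty}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title{Multi-wave imaging in attenuating media \\ in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study thermoacoustic and photoacoustic tomography for the damped wave equation, with variable sound speed and attenuation of any size.
We show that data recorded up to time $T$ determine the source precisely at the points whose travel time to the detectors is less than $T$, and that a Neumann series built from time reversal reconstructs it there.
The detectors may cover the whole boundary, or any open part of the boundary of a convex region containing the source.
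No non-trapping, foliation or visibility hypothesis is needed.
When the singularities are visible the series converges geometrically, for partial as well as complete data.
\end{abstract}

\section{Introduction}

In thermoacoustic and photoacoustic tomography, tissue is heated by a brief electromagnetic pulse, and the ultrasound wave launched by its expansion is recorded outside the body.
The absorption of the pulse supplies contrast, and the ultrasound supplies resolution.
We are concerned with the acoustic half of the method, in which the initial pressure is to be computed from the recording.

When the sound speed varies, the standard approach is time reversal: the recorded signal is imposed as a boundary value and the wave equation is solved backward \cite{hkn}.
Stefanov and Uhlmann \cite{su1} started the backward wave from a harmonic function that matches the data.
Without attenuation, and with complete data recorded for long enough, the error of this modified time reversal is a strict contraction, and the source is the sum of a Neumann series.
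They also found the least time for which the data determine the source.
That time can be much shorter than the time needed for a strict contraction, and convergence of the series between the two was left undecided in \cite{qsuz}.

To account for absorption of sound we use the model of Homan \cite{homan}.
Let $\Omega \subset \R^n$, $n \ge 2$, be a bounded domain with smooth boundary $\Gamma$ and connected exterior.
The speed $c$ is smooth, positive, and equal to one outside $\Omega$.
The attenuation $a$ is smooth, bounded and nonnegative.
With $\square_a = \partial_t^2 + a\partial_t - c^2\Delta$, the pressure produced by a source $f(x)\delta'(t)$ is given for $t > 0$ by the solution of
\begin{equation}
 \label{Forward}
 \left\{
 \begin{array}{rcl}
  \square_a u & = & 0 \text{\ in\ } \R \times \R^n, \\
  u|_{t=0} & = & f, \\
  \partial_t u|_{t=0} & = & -af.
 \end{array}
 \right.
\end{equation}
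We take $f$ in $H_D(\cK) = H^1_0(\cK)$, where $\cK \subset \Omega$ is a nonempty open set, possibly $\Omega$ itself.
The detectors occupy a nonempty relatively open set $\Gamma' \subset \Gamma$, and the data are
\[
 \Lambda_a f = u|_{(0,T) \times \Gamma'}.
\]
Geodesics and the distance $d$ refer to the metric $c^{-2}\,dx^2$ on $\R^n$.
Let $T_0 \le \infty$ be the supremum of the lengths of geodesic segments in $\overline{\Omega}$, and put
\[
 T_1 = \sup_{x \in \cK} d(x, \Gamma'), \qquad \Omega_T = \{ x \in \Omega : d(x, \Gamma') < T \}.
\]
The time $T_1$ is always finite.
By finite speed of propagation, the part of the source outside $\Omega_T$ cannot be detected.

For complete data, Homan proved that the Neumann series converges if $T > T_0$ and $a$ is small, and that $\Lambda_a$ is injective if $T > 2T_1$.
Palacios \cite{pal1} removed the smallness assumption in strictly convex domains by changing the sign of $a$ in the backward problem.
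Acosta and Palacios \cite{ap1} reached the time $T_1$ for uniqueness with complete data, provided that the level sets of $d(\cdot, \Gamma)$ are smooth and strictly convex.
Their results cover memory terms as well, and a foliation is also assumed in their recent work on fractional attenuation \cite{ap2}.
Haltmeier and Nguyen \cite{hn} studied gradient iterations for partial data, taking injectivity as a hypothesis.

The closest work to ours is \cite{pal2}.
There Palacios proved uniqueness and Lipschitz stability for partial data under the visibility condition, which asks that every geodesic through $\overline{\cK}$ reach $\Gamma'$ in one of its two directions before time $T$.
He also extended his series for complete data, and obtained one for partial data in an unbounded region with a partially reflecting boundary.
The best uniqueness time for complete data recorded there, without a foliation, is $\min(2T_1, T_0/2)$, and the optimal time is left as a question.
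For undamped waves between reflecting walls, time reversal iterations with partial data appear in \cite{sy, nk, co}.

We show that $T_1$ is the optimal time, for reconstruction as well as for uniqueness.
Our main result, Theorem \ref{Convergence}, says that for every $c$, $a$ and $T$ a Neumann series converges to a function that equals $f$ on all of $\Omega_T$.
In particular it recovers $f$ whenever $T \ge T_1$, even if the metric is trapping and the detectors cover an arbitrarily small open set.
The only geometric hypothesis is the following, in which convexity is Euclidean.
\begin{itemize}
\item[(G)] Either $\Gamma' = \Gamma$, or $\Omega$ is convex and no line segment contained in $\Gamma$ joins $\overline{\cK}$ to $\Gamma'$.
\end{itemize}
This puts no restriction on the coefficients.
It holds if $\Omega$ is strictly convex, and also if $\Omega$ is convex and $\overline{\cK} \subset \Omega$, so flat detectors are allowed.
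To our knowledge the convergence statement is new even for $a = 0$.

The obstacle to sharp uniqueness has been that Tataru's theorem \cite{tataru} is normally applied after reflecting the wave in time.
The reflected wave has the damping coefficient $\mathrm{sgn}(t)a(x)$, which is not analytic in $t$.
We apply Tataru's theorem before reflecting.
After reflection, the support of the wave then lies in a wedge, and at the edge of a wedge H\"ormander's uniqueness theorem applies in any metric and with bounded lower order coefficients.
For reconstruction from partial data, we treat $\Gamma'$ as a screen in free space on which the backward wave is prescribed.

Section 2 defines this time reversal and proves convergence of the series, given the description of $\ker \Lambda_a$.
That description is obtained in Section 3 for complete data and in Section 4 for partial data.
In both sections we also show that visibility makes the convergence geometric.
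Section 5 contains the unique continuation argument.

\section{Modified time reversal}

We first fix some notation.
Functions are real valued, except where pseudodifferential operators are applied.
Let $B$ be an open ball containing every point within distance $T$ of $\overline{\Omega}$, and let $\Omega_e = B \setminus \overline{\Omega}$, a connected set.
The solution of \eqref{Forward} belongs to $C(\R; H^1) \cap C^1(\R; L^2)$ and vanishes where $|t| < d(x, \supp f)$.
In particular it is supported in $B$ for $0 \le t \le T$.
The energy of a function $y(t,x)$ in a set $W$ is
\[
 E_W(y, t) = \int_W |\nabla y|^2 + c^{-2}|\partial_t y|^2 \, dx.
\]

We will use the local energy inequality in the following form.
Let $y$ be a finite energy solution of $\square_{\pm a} y = F$ in $(0,T) \times \Omega_e$, and let $s, s' \in [0,T]$.
Put $W(r) = \{x \in \Omega_e : d(x,z) < r\}$, and suppose that $y$ vanishes on the part of $\partial\Omega_e$ where $d(x,z) < r$.
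Then
\begin{equation}
 \label{Local-Energy}
 E_{W(r - |s'-s|)}(y, s') \le C \left( E_{W(r)}(y, s) + \|F\|_{L^2}^2 \right).
\end{equation}
As usual, this follows by mollifying in $t$, multiplying by $c^{-2}\partial_t y$ and integrating over a truncated cone.
The same inequality holds in free space.

All our uniqueness results rest on the next proposition, which is a converse to finite speed of propagation.
It is proved in Section 5.

\begin{prop}
\label{Arrival}
Let $f \in H^1(\R^n)$ have compact support, and let $u$ solve \eqref{Forward}.
Suppose that $u = 0$ in $(0, T') \times O$, where $T' > 0$ and $O$ is a neighborhood of $z \in \R^n$.
Then $f = 0$ in $\{x : d(x,z) < T'\}$.
\end{prop}

We now define the time reversal.
Let
\[
 V = \{ \psi \in H^1_0(B) : \psi|_{\Gamma'} = 0 \}.
\]
This is a closed subspace of $H^1_0(B)$, and it is dense in $L^2(B)$.
For $b = \pm a$ and $y \in C([0,T]; H^1_0(B)) \cap C^1([0,T]; L^2(B))$, we say that $\square_b y = F$ \emph{off the screen} if
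\[
 \frac{d}{dt} \int_B c^{-2}(\partial_t y + by)\psi \, dx + \int_B \nabla y \cdot \nabla\psi \, dx = \int_B c^{-2} F\psi \, dx
\]
for all $\psi \in V$, as distributions in $t$.
Given $F \in L^2$ and Cauchy data in $V \times L^2(B)$ at $t = T$, there is exactly one solution with values in $V$ \cite[Chapter 3, \S 8]{lm}.
It depends continuously on the data and satisfies
\begin{equation}
 \label{Energy-Identity}
 \frac{d}{dt} E_B(y,t) = 2\int_B c^{-2} (F - b\partial_t y)\partial_t y \, dx.
\end{equation}

Given $h = \Lambda_a f$, let $\phi$ minimize the Dirichlet integral among functions in $H^1_0(B)$ whose trace on $\Gamma'$ is $h|_{t=T}$.
Thus $\phi$ is the orthogonal projection of $u|_{t=T}$ onto $V^\perp$.
The backward problem is
\begin{equation}
 \label{Backward}
 \left\{
 \begin{array}{rcl}
  \square_{-a} v & = & 0 \text{\ off the screen}, \\
  v|_{(0,T) \times \Gamma'} & = & h, \\
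  v|_{t=T} & = & \phi, \\
  \partial_t v|_{t=T} & = & 0.
 \end{array}
 \right.
\end{equation}
It involves only the data $h$.
It has at most one solution, because the difference of two solutions takes values in $V$.
A solution is given by $v = u - w$, where $w$ is the $V$-valued solution of
\begin{equation}
 \label{Error}
 \left\{
 \begin{array}{rcl}
  \square_{-a} w & = & -2a\partial_t u \text{\ off the screen}, \\
  w|_{t=T} & = & u|_{t=T} - \phi, \\
  \partial_t w|_{t=T} & = & \partial_t u|_{t=T}.
 \end{array}
 \right.
\end{equation}

It remains to turn the Cauchy data of $v$ into a source.
We give $H_D(\cK)$ the equivalent Hilbert norm
\[
 \|f\|_a^2 = \int_\Omega |\nabla f|^2 + c^{-2}a^2 f^2 \, dx = E_B(u, 0),
\]
and all operator norms refer to it.
Then $f \mapsto (f, -af)$ is an isometry into $H^1_0(B) \times L^2(B)$ with the energy norm.
Let $\Pi$ be its adjoint.
Explicitly, $g = \Pi(p,q)$ is the solution in $H_D(\cK)$ of
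\[
 (-\Delta + c^{-2}a^2) g = -\Delta p - c^{-2}aq \quad \text{in } \cK.
\]
We have $\Pi(f, -af) = f$, and since sources vanish outside $\Omega$,
\begin{equation}
 \label{Projection}
 \|\Pi(p,q)\|_a^2 \le \int_\Omega |\nabla p|^2 + c^{-2}q^2 \, dx.
\end{equation}
We define
\[
 A_a h = \Pi(v, \partial_t v)|_{t=0}, \qquad K_a = I - A_a\Lambda_a,
\]
so that $K_a f = \Pi(w, \partial_t w)|_{t=0}$.
The operator $A_a$ will only be applied to the range of $\Lambda_a$.

If $\Gamma' = \Gamma$, then \eqref{Backward} splits into an interior and an exterior problem, and only the interior one affects $A_a h$.
In that case $A_a$ is the time reversal of \cite{pal1} followed by $\Pi$.
It differs from that of \cite{homan}, which keeps the sign of $a$ and was seen numerically in \cite{pal1} to give a divergent series for large $a$.
Projection onto the space of sources goes back to \cite{su2}, and a Dirichlet condition on the observed part of a reflecting wall is used in \cite{sy}.

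The first lemma adapts the energy computation of \cite{pal1} to the screen.

\begin{lemma}
\label{Energy-Lemma}
For $f \in H_D(\cK)$, let
\[
 L(f) = E_{\Omega_e}(w, 0) + \|\nabla\phi\|_{L^2(B)}^2 + 2\int_0^T\!\!\int_B ac^{-2}|\partial_t v|^2 \, dx \, dt.
\]
Then $\|K_a f\|_a^2 + L(f) \le \|f\|_a^2$.
\end{lemma}

\begin{proof}
By \eqref{Energy-Identity} and $w = u - v$,
\[
 \frac{d}{dt}E_B(w,t) = -2\int_B ac^{-2}\left( |\partial_t u|^2 - |\partial_t v|^2 \right) dx.
\]
Since $\frac{d}{dt}E_B(u,t) = -2\int_B ac^{-2}|\partial_t u|^2\,dx$, it follows that
\[
 \frac{d}{dt}\left( E_B(u,t) - E_B(w,t) \right) = -2\int_B ac^{-2}|\partial_t v|^2 \, dx.
\]
By orthogonality, $E_B(u,T) - E_B(w,T) = \|\nabla\phi\|^2_{L^2(B)}$.
Integrating over $(0,T)$ gives $\|f\|_a^2 = E_\Omega(w,0) + L(f)$, and \eqref{Projection} gives $\|K_a f\|_a^2 \le E_\Omega(w,0)$.
\end{proof}

Thus $L$ is a bounded nonnegative quadratic form, and in particular it is weakly lower semicontinuous.
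The screen absorbs no energy, so it is not evident that $L$ detects nonzero data.
The next lemma shows that it does.

\begin{lemma}
\label{Kernel-Lemma}
The conditions $\Lambda_a f = 0$, $K_a f = f$ and $L(f) = 0$ are equivalent.
\end{lemma}

\begin{proof}
The first condition gives $v = 0$, hence the second.
The second gives the third by Lemma \ref{Energy-Lemma}.

Suppose that $L(f) = 0$.
Then $a\partial_t v = 0$, so $v$ solves $\partial_t^2 v = \Delta v$ in $(0,T) \times \Omega_e$.
Its Cauchy data at $t = T$ vanish because $\phi = 0$.
The Cauchy data of $u$ vanish in $\Omega_e$ at $t = 0$, so $E_{\Omega_e}(v, 0) = E_{\Omega_e}(w,0) = 0$.
As $v = 0$ on $\partial B$, its Cauchy data in $\Omega_e$ vanish at $t = 0$ as well.

The extension of $v$ by zero therefore solves the wave equation in $\R \times \Omega_e$.
Its Fourier transform in time satisfies $(\Delta + \tau^2)\hat{v} = 0$, and so is real analytic in $x \in \Omega_e$.
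By \eqref{Local-Energy}, $v$ vanishes at the points of $\Omega_e$ farther than $T$ from $\Omega$.
Since $\Omega_e$ is connected, $v = 0$ in $(0,T) \times \Omega_e$.
Taking the trace on $\Gamma'$ gives $h = 0$.
\end{proof}

\subsection{Convergence of the Neumann series}

For $0 < \theta \le 1$, let $K_{a,\theta} = I - \theta A_a\Lambda_a$, so that $K_{a,1} = K_a$.

\begin{theorem}
\label{Convergence}
Assume {\rm (G)}.
Let $T > 0$, $f \in H_D(\cK)$ and $h = \Lambda_a f$.
Consider the Neumann series
\begin{equation}
 \label{Series}
 f_T = \sum_{m=0}^\infty K_{a,\theta}^m \, \theta A_a h.
\end{equation}
\begin{enumerate}
\item If $0 < \theta < 1$, the series converges in $H_D(\cK)$.
If $\theta = 1$, it converges weakly in $H_D(\cK)$, and in the norm of $H^s(\R^n)$ for every $s < 1$.
\item The sum satisfies $f_T = f$ on $\Omega_T$.
It is the element of $H_D(\cK)$ of least norm with this property, and does not depend on $\theta$.
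\item If $T \ge T_1$, then $f_T = f$.
If $T < T_1$, then $\Lambda_a$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cN = \ker \Lambda_a$.
By Lemmas \ref{Energy-Lemma} and \ref{Kernel-Lemma}, $\|K_a\| \le 1$ and $\cN = \ker(I - K_a)$.
A contraction on a Hilbert space has the same fixed vectors as its adjoint.
Hence $\cN^\perp$ is the closure of the range of $I - K_a$, and it is invariant under $K_a$.
Write $f = f_0 + g$ with $f_0 \in \cN$ and $g \in \cN^\perp$.
The sum of the first $m$ terms of \eqref{Series} is
\[
 f - K_{a,\theta}^m f = g - K_{a,\theta}^m g.
\]

For $\theta < 1$ we use the classical averaging argument; see \cite{bp}.
Since $K_{a,\theta} = (1-\theta)I + \theta K_a$, every $y \in H_D(\cK)$ satisfies
\begin{align*}
 \|K_{a,\theta} y\|_a^2 &= (1-\theta)\|y\|_a^2 + \theta\|K_a y\|_a^2 - \theta(1-\theta)\|(I - K_a)y\|_a^2 \\
 &\le \|y\|_a^2 - \theta(1-\theta)\|(I - K_a)y\|_a^2.
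\end{align*}
Applying this to $K_{a,\theta}^m y$ and summing in $m$ shows that $K_{a,\theta}^m (I - K_a) y \to 0$.
By density, $K_{a,\theta}^m g \to 0$.

For $\theta = 1$, put $g_m = K_a^m g$.
Lemma \ref{Energy-Lemma} gives $L(g_m) \le \|g_m\|_a^2 - \|g_{m+1}\|_a^2 \to 0$.
So $L$ vanishes at every weak limit point of the bounded sequence $(g_m)$, and such a point lies in $\cN \cap \cN^\perp = \{0\}$.
Thus $g_m \to 0$ weakly, and in $H^s$ for $s < 1$ by Rellich's theorem.

In both cases $f_T = g$, which is the element of least norm in $f + \cN$.
Theorems \ref{Complete-Uniqueness} and \ref{Partial-Uniqueness} below, whose proofs do not use this one, show that
\[
 \cN = \{ y \in H_D(\cK) : y = 0 \text{ on } \Omega_T \}.
\]
This proves the second part.

The set $\{d(\cdot, \Gamma') = T\}$ has measure zero, because $c|\nabla d(\cdot, \Gamma')| = 1$ almost everywhere off $\overline{\Gamma'}$.
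So if $T \ge T_1$, then $\Omega_T$ contains almost all of $\cK$, and $\cN = \{0\}$.
If $T < T_1$, then $\cN$ contains the test functions on the nonempty open set $\cK \cap \{d(\cdot, \Gamma') > T\}$.
\end{proof}

Theorem \ref{Convergence} gives no rate.
If $\|K_a\| < 1$, then \eqref{Series} converges geometrically in $H_D(\cK)$ for all $0 < \theta \le 1$.
We will see that this holds under visibility, and fails for every $T$ if a trapped geodesic passes through $\cK$.

\section{Complete data}

Throughout this section $\Gamma' = \Gamma$, except in Lemma \ref{Sequence-Lemma}, which holds for any $\Gamma'$.
We do not assume that $\Omega$ is convex.

\subsection{Uniqueness}

\begin{theorem}
\label{Complete-Uniqueness}
Let $\Gamma' = \Gamma$ and $f \in H_D(\Omega)$.
Then $\Lambda_a f = 0$ if and only if $f = 0$ on $\Omega_T$.
\end{theorem}

\begin{proof}
If $f = 0$ on $\Omega_T$, then $d(\supp f, \Gamma) \ge T$, and $\Lambda_a f = 0$ by finite speed of propagation.

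Conversely, let $\Lambda_a f = 0$.
In $(0,T) \times \Omega_e$ the function $u$ has zero initial and boundary values, so it vanishes.
Proposition \ref{Arrival} gives $d(z, \supp f) \ge T$ for each $z \in \Omega_e$.
By continuity this holds for each $z \in \Gamma$.
\end{proof}

\subsection{Stability}

We now look for conditions under which $\|K_a\| < 1$, so that $A_a\Lambda_a$ has a bounded inverse.
We argue by compactness and uniqueness, as in \cite{blr}.

{\bf Notation.}
Let $O \subset \R^{1+n}$ be open, and let $y_k \to 0$ weakly in $H^1_{\mathrm{loc}}(O)$.
We define a closed conic set $\Sigma(y_k) \subset T^*O \setminus 0$ as follows.
A point lies outside $\Sigma(y_k)$ if $Qy_k \to 0$ in $H^1$ for some pseudodifferential operator $Q$ of order zero that is elliptic there.
Here and below, $Q$ has compactly supported kernel.
We use two standard facts; see \cite{gerard, lebeau} and \cite[\S 26.1]{hormander}.
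First, if $Q$ has order $m$ and its essential support misses $\Sigma(y_k)$, then $Qy_k \to 0$ in $H^{1-m}$.
Second, if $\square_a y_k \to 0$ in $L^2_{\mathrm{loc}}(O)$, then $\Sigma(y_k)$ is a union of null bicharacteristics, maximally extended over $O$.
We parametrize bicharacteristics by $t$, so that they lie over curves $(t, \gamma(t))$ with $\gamma$ a unit speed geodesic.

\begin{lemma}
\label{Sequence-Lemma}
Suppose that $\Lambda_a$ is injective and $\|K_a\| = 1$.
Then there is a sequence $f_k \to 0$ weakly in $H_D(\cK)$ whose solutions $u_k$, $v_k$, $w_k$ of \eqref{Forward}, \eqref{Backward}, \eqref{Error} have the following properties.
\begin{enumerate}
\item $E_{\Omega_e}(w_k, 0) \to 0$ and $E_B(v_k, T) \to 0$, and both $\square_a v_k$ and $\square_a w_k$ tend to zero in $L^2((0,T) \times \Omega_e)$.
\item There is a unit speed geodesic $\gamma$ with $\gamma(0) \in \overline{\cK}$ such that $\Sigma(u_k)$ contains a bicharacteristic over $(t, \gamma(t))$ and a bicharacteristic over $(t, \gamma(-t))$.
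\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f_k$ with $\|f_k\|_a = 1$ and $\|K_a f_k\|_a \to 1$.
Then $L(f_k) \to 0$.
By Lemma \ref{Kernel-Lemma} and injectivity, every weak limit point of $(f_k)$ is zero.
So $f_k \to 0$ weakly, and $u_k$, $v_k$, $w_k$ tend to zero weakly in $H^1$ on bounded subsets of their domains.
The first part follows from $L(f_k) \to 0$ and the identities $\square_a v_k = 2a\partial_t v_k = -\square_a w_k$ in $\Omega_e$.

For the second part, let $\check{u}_k(t,x) = u_k(-t,x)$.
If $\Sigma(u_k)$ and $\Sigma(\check{u}_k)$ meet over $t = 0$, then $\Sigma(u_k)$ contains a pair of points $(0, x, \pm\tau, \xi)$.
Finite speed of propagation gives $x \in \overline{\cK}$, and the bicharacteristics through these two points are the ones required.

Suppose instead that the two sets do not meet over $t = 0$.
By compactness they do not meet over $|t| \le \epsilon$, for small $\epsilon > 0$.
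Take $0 \le \chi \in \ccinf(-\epsilon, \epsilon)$ with integral one, put $y_k = u_k - \check{u}_k$, and write $E = E_{\R^n}$.
A microlocal partition of unity shows that the cross term between $u_k$ and $\check{u}_k$ in $\int \chi E(y_k, t)\,dt$ tends to zero.
Since $E(u_k, t) \ge e^{-2\|a\|_\infty |t|}$, we get
\[
 \liminf_{k \to \infty} \int \chi(t) E(y_k, t) \, dt \ge 2e^{-2\|a\|_\infty \epsilon}.
\]
On the other hand, $y_k|_{t=0} = 0$, and $\partial_t y_k|_{t=0} = -2af_k \to 0$ in $L^2$.
Moreover $\square_0 y_k$ is bounded in $L^\infty(-1,1; L^2)$.
The energy inequality gives $E(y_k, t) \le Ct^2 + o(1)$ uniformly for $|t| \le 1$, with $C$ independent of $\epsilon$.
For small $\epsilon$ the two bounds contradict each other.
\end{proof}

\begin{theorem}
\label{Complete-Stability}
Let $\Gamma' = \Gamma$.
Suppose that for each unit speed geodesic $\gamma$ with $\gamma(0) \in \overline{\cK}$, at least one of the points $\gamma(\pm T)$ lies outside $\overline{\Omega}$.
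Then $\|K_a\| < 1$.
\end{theorem}

\begin{proof}
The hypothesis gives $T \ge T_1$, so $\Lambda_a$ is injective.
Suppose that $\|K_a\| = 1$, and take $f_k$ and $\gamma$ from Lemma \ref{Sequence-Lemma}.
We may assume that $\gamma(T) \in \Omega_e$.
Since $w_k$ vanishes on all of $\partial\Omega_e$, the energy inequality in $\Omega_e$ gives $E_{\Omega_e}(w_k, T) \to 0$.
Hence $E_{\Omega_e}(u_k, T) \to 0$.
By the local energy inequality, $u_k \to 0$ in $H^1$ near $(T, \gamma(T))$.
This contradicts the second part of the lemma.
\end{proof}

If $\Omega$ is convex, the hypothesis holds with $\cK = \Omega$ as soon as $T > T_0/2$, by Lemma \ref{Convexity-Lemma} below.
Results of this kind for strictly convex domains are in \cite{qsuz} for $a = 0$ and in \cite{pal1, pal2} for general $a$.
We included the proof because it is the model for the case of partial data.

\section{Partial data}

When $\Gamma' \ne \Gamma$ the data no longer determine the exterior wave directly, and we use convexity.
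Some hypothesis is necessary.
If $c = 1$, $a = 0$ and $\Gamma'$ lies in a hyperplane that cuts $\Omega$, then a source that is odd across the hyperplane produces no data at any time.

\begin{lemma}
\label{Convexity-Lemma}
Let $\Omega$ be convex.
A geodesic segment with endpoints in $\overline{\Omega}$ and an interior point outside $\Omega$ is a line segment contained in $\Gamma$.
A geodesic that starts in $\Omega$ and reaches $\Gamma$ crosses it transversally, and continues as a half-line outside $\overline{\Omega}$.
\end{lemma}

\begin{proof}
Let a geodesic pass through $x \notin \Omega$.
Choose a closed half-space $H$ disjoint from $\Omega$ with $x \in \partial H$.
On $H$ we have $c = 1$ and $\nabla c = 0$, so straight lines in $H$ are geodesics.
There are therefore two possibilities.
Either the geodesic is transversal to $\partial H$, and one of its halves issuing from $x$ is a half-line in the interior of $H$, or it is a whole line in $\partial H$.
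In the first assertion, only the second possibility can occur, and the segment lies in $\overline{\Omega} \setminus \Omega$ by convexity.
In the second assertion, only the first possibility can occur.
\end{proof}

The next proof combines Proposition \ref{Arrival} with the exterior domain of dependence, an idea used for undamped waves in \cite{fpr, su1}.

\begin{theorem}
\label{Partial-Uniqueness}
Let $\Omega$ be convex, and suppose that no line segment in $\Gamma$ joins $\overline{\cK}$ to $\Gamma'$.
Let $f \in H_D(\cK)$.
Then $\Lambda_a f = 0$ if and only if $f = 0$ on $\Omega_T$.
\end{theorem}

\begin{proof}
One direction is again finite speed of propagation.
For the other, let $\Lambda_a f = 0$ and $S = \supp f$.
Suppose that $\rho = d(z, S) < T$ for some $z \in \Gamma'$.
Choose $\epsilon > 0$ so that the ball $\{d(\cdot, z) \le \epsilon\}$ lies in $B$ and meets $\Gamma$ only in $\Gamma'$.
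If $\rho > 0$, we also require $\epsilon < \rho$.
Put
\[
 Z = \{ x \notin \Omega : d(x,z) \le \epsilon \}, \qquad t_1 = \min_{x \in Z} d(x, S) \le \rho.
\]

We claim that $t_1 > \rho - \epsilon$.
This is clear if $\rho = 0$.
If $\rho > 0$ and the claim fails, some $x \in Z$ has $d(x,S) \le \rho - \epsilon$.
By the triangle inequality, $x$ is then an interior point of a minimizing geodesic from $S$ to $z$.
By Lemma \ref{Convexity-Lemma}, that geodesic is a line segment in $\Gamma$ joining $\overline{\cK}$ to $\Gamma'$, which we have excluded.

The Cauchy data of $u$ vanish on $Z \cap \Omega_e$ for $0 \le t \le t_1$.
For $t = 0$ this holds because $f = 0$ in $\Omega_e$, and for the other times by finite speed of propagation.
Since $u = 0$ on $(0,T) \times \Gamma'$, inequality \eqref{Local-Energy} shows that $u$ also vanishes on
\[
 \{ (t,x) : t_1 \le t < T,\ x \in \Omega_e,\ d(x,z) < \epsilon - (t - t_1) \}.
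\]
Let $T' = \min(T, t_1 + \epsilon)$, so that $T' > \rho$.
For small $\eta > 0$, pick $z' \in \Omega_e$ with $d(z', z) < \eta$.
Then $u$ vanishes in a fixed neighborhood of $z'$ for $0 < t < T' - \eta$.
Proposition \ref{Arrival} gives $d(z', S) \ge T' - \eta$, and so $\rho \ge T' - 2\eta$.
Letting $\eta \to 0$ gives a contradiction.
\end{proof}

We turn to geometric convergence.

\begin{theorem}
\label{Partial-Stability}
In the following, $\gamma$ denotes a unit speed geodesic.
\begin{enumerate}
\item Let $\Omega$ be convex and $\overline{\cK} \subset \Omega$.
If every $\gamma$ with $\gamma(0) \in \overline{\cK}$ meets $\Gamma'$ at some time $|t| < T$, then $\|K_a\| < 1$.
\item For any $\Omega$ and $\cK$, if some $\gamma$ with $\gamma(0) \in \cK$ avoids $\overline{\Gamma'}$ for $|t| \le T$, then $\|K_a\| = 1$.
\end{enumerate}
\end{theorem}

The proof needs the law of reflection for $\Sigma$.
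This is a version of a known property of defect measures \cite{lebeau}, and we derive it from the classical theorem on reflection of singularities.

\begin{lemma}
\label{Reflection-Lemma}
Let $O = (0,T) \times \Omega_e$.
Suppose that $y_k \to 0$ weakly in $H^1(O)$, that $\square_a y_k \to 0$ in $L^2(O)$, and that $y_k = 0$ on $(0,T) \times \Gamma'$.
Let $\beta(t)$, $t_1 \le t \le t_2$, be a null bicharacteristic over $O$, broken by one transversal reflection at $(t_0, z)$, where $t_1 < t_0 < t_2$ and $z \in \Gamma'$.
If $\beta(t_1) \notin \Sigma(y_k)$, then $\beta(t_2) \notin \Sigma(y_k)$.
\end{lemma}

\begin{proof}
Choose $\delta > 0$ so that $\beta$ extends over $O$ to $[t_1 - 2\delta, t_1]$ without meeting $\Sigma(y_k)$.
Choose $\chi \in \ccinf((t_1 - \delta, T) \times B)$ equal to one near the projection of $\beta([t_1, t_2])$ and zero near $\R \times (\Gamma \setminus \Gamma')$.
Let $G : L^2(O) \to H^1(O)$ be the solution operator for $\square_a$ with zero initial data and zero Dirichlet data on $\partial\Omega_e$.
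Then
\[
 \chi y_k = G\left( \chi\square_a y_k + [\square_a, \chi] y_k \right).
\]
Choose $Q$ of order zero, microlocally equal to the identity near $\beta([t_1 - \delta, t_1])$, with essential support disjoint from $\Sigma(y_k)$.
We take its kernel to be supported in $O' \times O'$, where $O' = (t_1 - 2\delta, t_0) \times \Omega_e$.
Then $Q[\square_a, \chi]y_k \to 0$ in $L^2$, and so
\[
 \chi y_k - Ry_k \to 0 \text{ in } H^1(O), \qquad R = G(I - Q)[\square_a, \chi].
\]

For any $y \in H^1(O)$, the source $(I - Q)[\square_a, \chi]y$ vanishes near $\{t \le t_1 - 2\delta\}$ and near $(t_0, z)$.
Its wave front set misses a conic neighborhood of $\beta([t_1 - 2\delta, t_2])$ that does not depend on $y$.
Microlocal smoothness of a solution propagates along null bicharacteristics on which the source is smooth, and through transversal reflections at a Dirichlet boundary \cite[Theorems 26.1.1 and 24.2.1]{hormander}.
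Hence there is an operator $Q'$ of order zero, elliptic at $\beta(t_2)$, such that $Q'Ry$ is smooth for all $y$.
By the closed graph theorem, $Q'R$ is bounded from $H^1(O)$ to $H^2$, and so it is compact into $H^1$.
Thus $Q'Ry_k \to 0$, and $Q'\chi y_k \to 0$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Partial-Stability}]
Under the hypothesis of the first part, $T \ge T_1$, so $\Lambda_a$ is injective by Theorem \ref{Partial-Uniqueness}.
Suppose that $\|K_a\| = 1$, and take $f_k$ and $\gamma$ from Lemma \ref{Sequence-Lemma}.
We may assume that $z = \gamma(t_0) \in \Gamma'$ with $0 < t_0 < T$.
Let $\beta \subset \Sigma(u_k)$ be a bicharacteristic over $(t, \gamma(t))$.

By Lemma \ref{Convexity-Lemma}, $\gamma(t) = z + (t - t_0)\omega$ for $t \ge t_0$, where $\omega \cdot \nu > 0$ and $\nu$ is the outer unit normal at $z$.
The exterior ray that reflects at $z$ into this half-line is
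\[
 \tilde{\gamma}(t) = z + (t - t_0)\left( \omega - 2(\omega \cdot \nu)\nu \right), \qquad 0 \le t < t_0.
\]
It lies on the outer side of the tangent plane at $z$, and hence in $\Omega_e$.

Since $E_{\Omega_e}(w_k, 0) \to 0$, inequality \eqref{Local-Energy} shows that $w_k \to 0$ in $H^1$ near $(t, \tilde{\gamma}(t))$ for small $t > 0$.
As $w_k = 0$ on $\Gamma'$, Lemma \ref{Reflection-Lemma} gives $\beta(t) \notin \Sigma(w_k)$ for $t_0 < t < T$.
Likewise $E_B(v_k, T) \to 0$ implies that $v_k \to 0$ in $H^1$ near $(t, \gamma(t))$ for $t < T$ close to $T$.
For such $t$, the point $\beta(t)$ lies outside $\Sigma(v_k + w_k) = \Sigma(u_k)$.
This contradiction proves the first part.

For the second part, choose $\chi \in \ccinf(\R \times B)$ equal to one near $[0,T] \times \overline{\Gamma'}$, with support disjoint from both curves $(t, \gamma(\pm t))$.
Let $Q$ be a pseudodifferential operator of order zero on $\R^n$ with kernel compactly supported in $\cK \times \cK$.
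We take it to be elliptic at the covector corresponding to $\dot{\gamma}(0)$, with essential support in a small conic neighborhood of that covector.

If $f = Qg$, then $\chi u$ is smooth by propagation of singularities.
By the closed graph theorem, $g \mapsto \chi u$ is compact from $H_D(\cK)$ to $C^2$.
The function $v - \chi u$ takes values in $V$, and its source and final data are bounded by $C\|\chi u\|_{C^2}$.
Hence $A_a\Lambda_a Q$ is compact.
Since $Q$ is not compact, $I - K_a$ is not invertible, and $\|K_a\| = 1$.
\end{proof}

\section{Unique continuation}

It remains to prove Proposition \ref{Arrival}.
We use two known theorems.

\medskip
\noindent{\bf Tataru's theorem.}
{\em Let $y \in H^2_{\mathrm{loc}}(\R^{1+n})$ solve $\square_a y = 0$ and vanish near $(s_1, s_2) \times \{z\}$.
Then $y = 0$ wherever $d(x,z) < \min(t - s_1, s_2 - t)$.}
\medskip

This is the global form, as in \cite[Theorem 4]{su1}, of unique continuation across noncharacteristic surfaces \cite{tataru}.
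First order terms that do not depend on $t$ are allowed; see also \cite{ll}.

\medskip
\noindent{\bf H\"ormander's theorem.}
{\em Let $\psi$ be smooth near $(0, x_0)$, with $\psi(0,x_0) = 0$ and $d\psi(0,x_0)$ noncharacteristic for $\square_0$.
Suppose that
\[
 \frac{d^2}{dt^2}\psi(t, \gamma(t))\Big|_{t=0} > 0
\]
for all unit speed geodesics with $\gamma(0) = x_0$.
Let $y \in H^2$ satisfy $|\square_0 y| \le C(|y| + |\nabla_{t,x} y|)$ near $(0,x_0)$ and vanish where $\psi > 0$.
Then $y = 0$ near $(0, x_0)$.}
\medskip

This is a special case of \cite[Theorem 28.3.4]{hormander}.
For a real symbol of second order and a noncharacteristic surface, the condition on complex covectors in the definition of strong pseudoconvexity is empty.

Reflection in time followed by a Carleman estimate is a familiar device in the method of Bukhgeim and Klibanov \cite{bk}; see \cite{su3}.
That pseudoconvexity comes for free where two null hypersurfaces cross was used by Ionescu and Klainerman \cite{ik} for characteristic problems.
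In \cite{ap1}, a classical Carleman estimate near $t = 0$ is followed by Tataru's estimate, and the first of these steps needs a convex foliation.
We take the two steps in the opposite order, so that the first produces the crossing null hypersurfaces.

\begin{proof}[Proof of Proposition \ref{Arrival}]
Let $S = \supp f$, and suppose that $\rho = d(z, S) < T'$.
By continuity in time, $f$ vanishes near $z$, so $\rho > 0$.
Choose $x_0 \in S$ with $d(x_0, z) = \rho$.
We will show in three steps that $f = 0$ near $x_0$, which is a contradiction.

\emph{Step 1}: We find a cone in which the wave vanishes.
For $t \in \R$, put $U(t,x) = \int_0^t u(s,x)\,ds$.
Then
\[
 \square_a U = (\partial_t u + au)|_{t=0} = 0, \qquad U|_{t=0} = 0, \qquad \partial_t U|_{t=0} = f.
\]
We have $U \in C^1(\R; H^1) \cap C^2(\R; L^2)$, and the equation gives $U \in C(\R; H^2)$.
By finite speed of propagation, $U$ vanishes near $(-\rho, \rho) \times \{z\}$.
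By hypothesis, it vanishes near $(0, T') \times \{z\}$.
Tataru's theorem on the interval $(-\rho, T')$ shows that
\begin{equation}
 \label{Cone}
 U(t,x) = 0 \quad \text{if} \quad 0 \le t < \tfrac{1}{2}(T' - \rho) \quad \text{and} \quad d(x,z) < \rho + t.
\end{equation}

\emph{Step 2}: We reflect.
Let $Y(t,x) = \mathrm{sgn}(t)\,U(|t|, x)$.
Since $U|_{t=0} = 0$, both $Y$ and $\partial_t Y$ are continuous across $t = 0$.
Hence $Y \in H^2_{\mathrm{loc}}$, and
\begin{equation}
 \label{Reflected}
 \square_0 Y = -\mathrm{sgn}(t)\, a\,\partial_t Y.
\end{equation}

The function $d(\cdot, z)$ need not be smooth at $x_0$, so we replace it by an upper barrier.
Choose $z' \ne x_0$ on a minimizing geodesic from $z$ to $x_0$, so close to $x_0$ that $d(\cdot, z')$ is smooth near $x_0$.
Let
\[
 r(x) = d(x, z') - d(x_0, z').
\]
Then $r(x_0) = 0$ and $c|\nabla r| = 1$ near $x_0$.
The triangle inequality gives $d(x,z) \le \rho + r(x)$.
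By \eqref{Cone}, in a neighborhood of $(0, x_0)$ we have
\begin{equation}
 \label{Wedge}
 Y(t,x) = 0 \quad \text{if} \quad r(x) < |t|.
\end{equation}

\emph{Step 3}: We continue across the edge of the wedge $\{r \ge |t|\}$.
Let
\[
 \psi(t,x) = Mt^2 - r(x),
\]
where $M > 0$.
At $(0,x_0)$ we have $d\psi = -dr$, which is noncharacteristic.
If $\gamma$ is a unit speed geodesic with $\gamma(0) = x_0$, then
\[
 \frac{d^2}{dt^2}\psi(t, \gamma(t))\Big|_{t=0} = 2M - \mathrm{Hess}\, r\,(\dot{\gamma}(0), \dot{\gamma}(0)),
\]
with the Hessian taken in the metric $c^{-2}\,dx^2$.
We fix $M$ so large that this is positive for all $\gamma$.

If $\psi(t,x) > 0$ and $|t| < 1/M$, then $r(x) < Mt^2 \le |t|$.
So \eqref{Wedge} shows that, near $(0, x_0)$, $Y$ vanishes where $\psi > 0$.
By \eqref{Reflected}, $|\square_0 Y| \le \|a\|_\infty |\partial_t Y|$.
H\"ormander's theorem now gives $Y = 0$ near $(0, x_0)$.
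Therefore $f = \partial_t Y|_{t=0}$ vanishes near $x_0$.
\end{proof}

\end{document}
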